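\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathcal Z}
\newcommand{\QCQ}{{}_Q\mathcal C_Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\bulk}{\mathrm{bulk}}
\newcommand{\DHR}{\mathrm{DHR}}
\newcommand{\BCond}{\mathrm{BCond}}
\newcommand{\TopDef}{\mathrm{TopDef}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}

\title{A short proof of the bulk-boundary correspondence\\ for (1+1)D symmetric gapped phases}
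\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma, Yue and Lan showed that the bulk of a one-dimensional gapped phase with fusion category symmetry is the enriched center of its boundary. We give a short proof of their theorem in its full generality. Boundary conditions and boundary DHR bimodules are both classified by restricting them to finite-dimensional spaces of localized vectors and applying the Yoneda lemma. The analytic input, algebraic Haag duality, follows from one explicit averaging map. The bulk defects and the bulk DHR category are obtained from the boundary results by folding the chain. No subfactor theory is used.
\end{abstract}

\tableofcontents

\section{Introduction}

A topological phase is expected to be recoverable from any one of its boundaries, by taking a center \cite{KWZ17}. In one spatial dimension this principle acquires content once a symmetry is imposed. The boundary conditions then form a category on which the charged operators act, and the center has to be taken with this action included.

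\paragraph{Bulk-boundary correspondence and symmetry}
Kong, Wen and Zheng \cite{KWZ22} expressed this idea in terms of enriched categories and tested it on the Ising chain; see also \cite{XZ,LZ}. The centers in question were constructed by Kong, Yuan, Zhang and Zheng \cite{KYZZ}. Ma, Yue and Lan \cite{MYL} then formulated and proved the correspondence for arbitrary unitary fusion categories, using the Q-system models of \cite{MYLG} on infinite chains. Their theorem is the subject of this paper.

\paragraph{The operator-algebraic input}
The work lies in identifying four microscopic categories and two actions. Jones \cite{Jones} computed the DHR bimodules of the bulk by subfactor methods. The boundary DHR bimodules were computed by Jones, Naaijkens and Penneys \cite[Theorem A]{JNP} and in \cite{MYL}. These computations realize Q-systems as finite-index extensions of $C^*$-algebras \cite{CHJP} and then characterize bimodules over the extensions. Boundary conditions are classified in \cite{MYL} through pure states and their GNS representations. The corresponding statements for bulk defects are indicated there by analogy.

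We prove all of these identifications directly. We need no traces, simplicity of AF algebras, covering property or finite-index extensions, and the bulk needs no separate classification.

\paragraph{Summary of results}
Fix a unitary fusion category $\C$, an indecomposable finite semisimple unitary right $\C$-module category $\M$, and a simple Q-system $Q\in\C$. The half-infinite chain $A$ and the infinite chain $A^\bulk$ are built from any nonzero $l\in\M$ and any strong tensor generator $x\in\C$ containing $Q$. Write $\C_\M^\vee$ for the category of module endofunctors of $\M$. We first recover three results of \cite{MYL}.

\begin{theorem}[Boundary conditions]\label{thm:bc}
There is an equivalence $H\colon\M_Q^\op\to\BCond$.
\end{theorem}

\begin{theorem}[Boundary DHR bimodules]\label{thm:dhr}
There is a monoidal equivalence $X\colon(\C_\M^\vee)^\rev\to\DHR(A)$.
\end{theorem}

\begin{theorem}[The action]\label{thm:action}
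These equivalences identify the relative tensor product $\DHR(A)\times\BCond\to\BCond$ with the categorical action of $(\C_\M^\vee)^\rev$ on $\M_Q^\op$.
\end{theorem}

Applied to the folded chain, they give the following statement, whose first half is due to Jones.

\begin{theorem}[The bulk]\label{thm:bulk}
There is a braided equivalence $Z_1(\C^\rev)\simeq\DHR(A^\bulk)$, and an equivalence $\QCQ\simeq\TopDef$ of module categories over it.
\end{theorem}

As in \cite{MYL}, the fusion of defects is defined by transport from the category of $Q$-$Q$ bimodules, along the equivalence just stated. This makes ${}^{\DHR(A^\bulk)}\TopDef$ an enriched monoidal category, and we obtain the main theorem.

\begin{theorem}[Bulk-boundary correspondence]\label{thm:main}
There is an equivalence of enriched monoidal categories
\[
Z_0\bigl({}^{\DHR(A)}\BCond\bigr)\simeq{}^{\DHR(A^\bulk)}\TopDef .
\]
\end{theorem}

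We use none of the results of \cite{MYL,JNP}, and from \cite{Jones} we take only the construction of the DHR category and its braiding. The other results we quote are purely categorical. They are stated in Section~\ref{sec:facts} and Appendix~\ref{app}.

Several ingredients come from earlier work. The functors $H$ and $X$ are those of \cite{MYL}, and $X$ goes back to \cite{CHJ,Jones}. The screening identity is from \cite{MYLG,MYL}, and the isometries behind it are those of a finitely correlated state \cite{FNW}. The use of Haag duality to place intertwiners at a finite level follows \cite{MYL}. Amplimorphisms entered this subject in \cite{NS}, and sequences of functors joined by natural unitaries are the connections of \cite{CHJ,DGGJ}. Folding is a standard device, used in this setting in \cite{Jones,JNP}. The final Morita argument is that of \cite{MYL}, to which we add the check of the monoidal module structures. The simplification comes from the proof of Lemma~\ref{lem:haag}, from reading off a functor directly from a representation or a bimodule, and from folding the defects together with the DHR bimodules.

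\paragraph{Organization}
Section~\ref{sec:prelim} collects the categorical tools. Section~\ref{sec:chains} introduces the chains and proves Haag duality. Sections~\ref{sec:bc} and~\ref{sec:dhr} classify boundary conditions and boundary DHR bimodules. Section~\ref{sec:main} computes the action, treats the bulk, and proves the correspondence.

\section{Preliminaries}\label{sec:prelim}

Functors are linear. Monoidal and module categories are taken to be strict, and we write $mc$ for $m\otimes c$.

\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
Notation & Meaning & Reference\\\hline
$\E$ & $(\C_\M^\vee)^\rev$: module endofunctors, with $F\cdot G=G\circ F$ & Section~\ref{sec:facts}\\
$\B$ & $\M_Q^\op$, viewed as functors on $\M_Q$ & Section~\ref{sec:facts}\\
$\Z$ & $Z_1(\C^\rev)$: objects of $\C$ with a half-braiding & Section~\ref{sec:facts}\\
$y_n$, $A_n$, $A_{>n}$ & $lx^n$, its endomorphism algebra, the operators beyond site $n$ & Section~\ref{sec:chains}\\
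$p_i$, $\rho$ & the commuting projectors and the bulk ground state & Section~\ref{sec:model}\\\hline
\end{tabular}
\end{center}

\subsection{Generators}

An object of a finite semisimple category is a \emph{generator} if it contains every simple object. The following form of the Yoneda lemma drives both classifications.

\begin{lemma}\label{lem:yoneda}
Let $\N,\N'$ be finite semisimple unitary categories, and let $y\in\N$ be a generator.
\begin{enumerate}
\item[(a)] Each $m\in\N$ admits finitely many $s_j\colon y\to m$ with $\sum_js_js_j^\dagger=1_m$.
\item[(b)] For $w\in\N'$, a unital $*$-homomorphism $\End(y)\to\End(w)$ extends to a dagger functor $F\colon\N\to\N'$ with $F(y)=w$.
\item[(c)] For dagger functors $F,G\colon\N\to\N'$, a morphism $\tau\colon F(y)\to G(y)$ intertwining the actions of $\End(y)$ extends uniquely to a natural transformation, which is unitary if $\tau$ is. The same holds for functors of several variables, with a generator in each variable.
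\end{enumerate}
\end{lemma}

\begin{proof}
For (a), decompose $m$ into simple objects and embed each one in $y$. Thus $\N$ is the completion of the single object $y$ under direct sums and ranges of projections, which gives (b). In (c), naturality forces $\theta_m=\sum_jG(s_j)\tau F(s_j^\dagger)$. For $f\colon m\to m'$, with $s'_i$ as in (a) for $m'$,
\[
G(f)\theta_m=\sum_{i,j}G(s_i')\,G(s_i'^\dagger fs_j)\,\tau F(s_j^\dagger)=\sum_iG(s'_i)\,\tau F(s_i'^\dagger f)=\theta_{m'}F(f),
\]
so $\theta$ is natural. Unitarity follows by applying uniqueness to $\theta^\dagger\theta$ and $\theta\theta^\dagger$. For several variables, argue in one variable at a time.
\end{proof}

\subsection{Module categories and Morita theory}\label{sec:facts}

The Q-system $Q$ is an algebra whose multiplication $\mu$ satisfies $\mu\mu^\dagger=1_Q$, and for which $\mu^\dagger$ is a bimodule map. It is \emph{simple} if $\End_{Q\text{-}Q}(Q)=\mathbb C$. Let $\mu_k\colon Q^k\to Q$ be the iterated multiplication, so that $\mu_k^\dagger$ is an isometric bimodule map.

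Let $\E$ be the category of module endofunctors $(F,u)$ of $\M$, where
\[
u_{m,c}\colon F(m)c\to F(mc),\qquad u_{mc,d}(u_{m,c}\otimes1_d)=u_{m,cd},\qquad u_{m,\one}=1,
\]
with product $F\cdot G=G\circ F$. Each such $F$ also acts on the category $\M_Q$ of right $Q$-modules in $\M$. Hence $\E$ acts on
\[
\B=\Fun(\M_Q,\mathrm{Vec})\qquad\text{by}\qquad F\odot\phi=\phi\circ F,
\]
where $\mathrm{Vec}$ denotes finite-dimensional vector spaces. The functor $K\mapsto\Hom_Q(K,-)$ identifies $\M_Q^\op$ with $\B$. It takes the action $K\mapsto F^\vee(K)$ of \cite{MYL}, where $F^\vee$ is the left adjoint of $F$, to the action above.

Let $\Z$ be the category of objects $z\in\C$ with half-braidings $e_{z,c}\colon zc\to cz$, braided by $e_{z,z'}$. In the conventions of Appendix~\ref{app} it is $Z_1(\C^\rev)$. Each $z\in\Z$ defines $F_z\in\E$ by $F_z(m)=mz$ and $u_{m,c}=1_m\otimes e_{z,c}$.

We use the following standard facts.
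\begin{enumerate}
\item[(F1)] Every module or bimodule over a Q-system is isomorphic to one whose action maps are coisometries, and these form a unitary category \cite{GY}. Every module endofunctor of $\M$ is isomorphic to a dagger functor with $u$ unitary. (Write $\M$ as modules over a Q-system \cite[Appendix A]{NY}, so that the functors are given by bimodules.) Every half-braiding in $\C$ is unitary \cite{Gal}.
\item[(F2)] The $\C$-$\C$ bimodule endofunctors of $\C$ form the Drinfeld center, via $z\mapsto-\otimes z$ \cite[Section 7.13]{EGNO}.
\item[(F3)] The functor $Y\mapsto-\otimes_QY$ is an equivalence from $\QCQ$ to the category of $\C_\M^\vee$-module endofunctors of $\M_Q$ \cite[Sections 7.11 and 7.12]{EGNO}.
\item[(F4)] The category $\E$ is a fusion category. The functor $z\mapsto F_z$ is a monoidal equivalence $\Z\to Z_1(\E)$, where the half-braiding $G\cdot F_z\to F_z\cdot G$ is the module structure $u^G_{m,z}\colon G(m)z\to G(mz)$ \cite{Sch}, \cite[Sections 7.12 and 7.16]{EGNO}.
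\end{enumerate}
By (F1) we may use unitary representatives throughout. Similarly, an object of $\B$ may be taken to be a dagger functor to finite-dimensional Hilbert spaces, since it is determined by its values on simple objects. Morphisms are not restricted.

\section{Fusion spin chains with boundary}\label{sec:chains}

\subsection{The chains and folding}

That $x$ is a \emph{strong tensor generator} means that some power $x^k$ is a generator. By rigidity all higher powers are then generators too. Put $l$ on site $0$ and $x$ on sites $1,2,\dots$, and set
\[
y_n=lx^n,\qquad A_n=\End(y_n),\qquad A=\varinjlim A_n,
\]
with inclusions $a\mapsto a\otimes1_x$. Since $\M$ is indecomposable, $y_n$ is a generator for all large $n$. Let $A_{>n}\subset A$ be the closure of the union over $k$ of the algebras $1_{y_n}\otimes\End(x^k)$.

The infinite chain $A^\bulk$ has $x$ on every site of $\mathbb Z$. Its local algebra on an interval $I$ is $\End(x^I)$, where $x^I$ is the product of the objects in $I$.

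The infinite chain is itself a chain with boundary. Regard $\C$ as an indecomposable right module over $\C^\rev\boxtimes\C$, with $c\boxtimes d$ acting by $m\mapsto cmd$. The \emph{folded chain} is obtained by the substitution
\begin{equation}\label{eq:fold}
(\C,\ \M,\ x,\ l,\ Q)\ \longmapsto\ (\C^\rev\boxtimes\C,\ \C,\ x\boxtimes x,\ x,\ Q\boxtimes Q).
\end{equation}
For these data $y_n=x^{[-n,n]}$ and $A=A^\bulk$. The algebra $A_{>n}$ is generated by the operators supported outside $[-n,n]$. The category $\M_Q$ becomes $\QCQ$, and by (F2) the category $\E$ becomes $\Z$. It is therefore enough to develop the theory for chains with boundary.

\subsection{Algebraic Haag duality}

The next statement is known for large $n$ \cite{Jones,MYL}. Our proof averages over operators in $A_{>n}$ that reset a block of sites to the tensor unit.

\begin{lemma}\label{lem:haag}
If $a\in A$ commutes with $A_{>n}$, then $a\in A_n$.
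\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose $k$ and $a'\in A_{n+k}$ such that $x^k$ is a generator and $\|a-a'\|<\varepsilon$. Choose an isometry $v\colon\one\to x^k$. By Lemma~\ref{lem:yoneda}(a), choose $w_j\colon x^{2k}\to x^k$ with $\sum_jw_j^\dagger w_j=1$. Then $v\otimes w_j$ is an endomorphism of $x^{2k}$, so we may set
\[
t_j=1_{y_n}\otimes v\otimes w_j\in A_{>n},\qquad \Phi(b)=\sum_jt_j^\dagger\,b\,t_j\quad(b\in A).
\]
Since $\sum_jt_j^\dagger t_j=1$, the map $\Phi$ is a contraction and $\Phi(a)=a$. On the other hand,
\[
\Phi(a')=\bigl((1_{y_n}\otimes v^\dagger)\,a'\,(1_{y_n}\otimes v)\bigr)\otimes\sum_jw_j^\dagger w_j\ \in A_n.
\]
Thus $a$ is within $\varepsilon$ of the closed subspace $A_n$, for every $\varepsilon$.
\end{proof}

\section{Classification of boundary conditions}\label{sec:bc}

\subsection{The Q-system model}\label{sec:model}

Fix an isometry $\iota\colon Q\to x$. The bulk interaction has terms $1-p_i$, where $p_i$ is the projection $(\iota\otimes\iota)\mu^\dagger\mu(\iota\otimes\iota)^\dagger$ on sites $i,i+1$. By associativity and the Frobenius relation the $p_i$ commute. For $N>n$ their product on the $k=N-n+1$ sites of $[n+1,N+1]$ is
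\begin{equation}\label{eq:P}
P_n^N:=p_{n+1}\cdots p_N=\iota^{\otimes k}\mu_k^\dagger\,\mu_k(\iota^{\otimes k})^\dagger .
\end{equation}
If $b$ is supported in $[n+2,N]$, then $\mu_k(\iota^{\otimes k})^\dagger b\,\iota^{\otimes k}\mu_k^\dagger$ is a bimodule endomorphism of $Q$. It is therefore a scalar $\rho(b)$, and
\begin{equation}\label{eq:rho}
P_n^N\,b\,P_n^N=\rho(b)P_n^N .
\end{equation}
These projections are nonzero and decrease as the interval grows. Hence \eqref{eq:rho} defines a state $\rho$ on $A^\bulk$, the unique state with $\rho(p_i)=1$ for all $i$.

\begin{definition}
A unit vector $v$ in a Hilbert space representation of $A$ or $A^\bulk$ is \emph{localized} if there is a finite interval such that $\langle v,bv\rangle=\rho(b)$ for all $b$ supported outside it. The category $\BCond$ consists of the representations of $A$ generated by finitely many localized vectors, with bounded intertwiners as morphisms. The category $\TopDef$ is defined in the same way from $A^\bulk$.
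\end{definition}

\begin{lemma}\label{lem:local}
A unit vector $v$ is localized if and only if $p_iv=v$ for all but finitely many $i$. In particular, $\TopDef$ is the category $\BCond$ of the folded chain.
\end{lemma}

\begin{proof}
If $\langle v,p_iv\rangle=\rho(p_i)=1$, then $p_iv=v$. Conversely, suppose almost all $p_i$ fix $v$. For $b$ supported far to the right, \eqref{eq:rho} gives $\langle v,bv\rangle=\rho(b)$. On the infinite chain, let $b'$ be supported far to the left. Using \eqref{eq:rho} once on each side gives $\langle v,b'bv\rangle=\rho(b')\rho(b)$, and likewise $\rho(b'b)=\rho(b')\rho(b)$. Finally, the projectors of the folded chain are the products $p_{-i-1}p_i$.
\end{proof}

\subsection{The realization functor}

For $N\ge n$ consider the isometric maps of free right $Q$-modules
\[
V_n^N=1_{y_n}\otimes\bigl((\iota^{\otimes(N-n)}\otimes1_Q)\,\mu_{N-n+1}^\dagger\bigr)\colon\ y_nQ\to y_NQ .
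\]
They satisfy $V_N^{N'}V_n^N=V_n^{N'}$, and $V_n^N$ intertwines the actions of $A_n$. For $\phi\in\B$ define
\[
H_n(\phi)=\phi(y_nQ),\qquad H(\phi)=\varinjlim H_n(\phi).
\]
Here $a\in A_n$ acts by $\phi(a\otimes1_Q)$, and the limit of Hilbert spaces is taken along $\phi(V_n^N)$. This is a representation of $A$, functorial in $\phi$. For $\phi=\Hom_Q(K,-)$ we have $H_n(\phi)\cong\M(K,y_n)$, as in \cite{MYL}.

Let $R_n=\End_Q(y_nQ)$. It embeds nonunitally in $A_{n+1}$ by $f\mapsto\widehat f=(1_{y_n}\otimes\iota)f(1_{y_n}\otimes\iota^\dagger)$.

\begin{lemma}[Screening]\label{lem:screen}
Let $N>n$, $V=V_n^N$ and $P=P_n^N$. For $a\in A_N$ put $S(a)=V^\dagger(a\otimes1_Q)V\in R_n$. Then $P=\widehat{VV^\dagger}$, and for $f\in R_n$ we have
\[
(\widehat f\otimes1)V=Vf,\qquad \widehat fP=\widehat{VfV^\dagger}=P\widehat f,\qquad PaP=\widehat{S(a)}\,P .
\]
\end{lemma}

\begin{proof}
The formula for $P$ is \eqref{eq:P}. Since $f^\dagger$ is a module map, $(f\otimes1_Q)(1\otimes\mu^\dagger)=(1\otimes\mu^\dagger)f$. This gives the first identity for $N=n+1$, and composing with $V_{n+1}^N$ gives it in general. For $a\in A_N$ and $g\in R_N$ we have $a\,\widehat g=\widehat{(a\otimes1_Q)g}$. Taking $a=\widehat f$ and $g=VV^\dagger$ yields $\widehat fP=\widehat{VfV^\dagger}$, and taking adjoints yields the formula for $P\widehat f$. Finally, $PaP=\widehat{VS(a)V^\dagger}=\widehat{S(a)}P$.
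\end{proof}

The first identity says that $\widehat f$ acts on $H_n(\phi)$ as $\phi(f)$. In particular $P_n^N$ acts on $H_N(\phi)$ as the orthogonal projection onto $H_n(\phi)$. Letting $N\to\infty$, we get
\begin{equation}\label{eq:Hn}
H_n(\phi)=\{h\in H(\phi):p_ih=h\text{ for all }i>n\}.
\end{equation}

\subsection{The realization functor is an equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:bc}]
Let $n$ be so large that $y_n$ is a generator of $\M$. Every $Q$-module is a summand of a free one, so $y_nQ$ is a generator of $\M_Q$.

\emph{$H(\phi)$ is a boundary condition.} By Lemma~\ref{lem:yoneda}(a), $H_N(\phi)$ is spanned by the vectors $\phi(g)h$ with $g\in\Hom_Q(y_nQ,y_NQ)$ and $h\in H_n(\phi)$. Writing $V=V_n^N$, such a vector equals $\phi(gV^\dagger)\phi(V)h=\widehat{gV^\dagger}h$. So the finite-dimensional space $H_n(\phi)$ generates $H(\phi)$. Its unit vectors are localized, by \eqref{eq:Hn} and Lemma~\ref{lem:local}.

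\emph{Full faithfulness.} By \eqref{eq:Hn}, an intertwiner $T\colon H(\phi)\to H(\psi)$ restricts to an $R_n$-linear map $H_n(\phi)\to H_n(\psi)$. By Lemma~\ref{lem:yoneda}(c), this is a component of a unique natural transformation $\theta\colon\phi\to\psi$. Since $H_n(\phi)$ generates, $T=H(\theta)$.

\emph{Essential surjectivity.} Let $L\in\BCond$ be generated by localized vectors $v_1,\dots,v_r$. Enlarge $n$ so that every $p_i$ with $i>n$ fixes them, and put $E=\sum_j\widehat{R_n}\,v_j$. By Lemma~\ref{lem:screen}, $E$ is a finite-dimensional unital representation of $R_n$ that contains the $v_j$ and is fixed pointwise by every $P_n^N$. Lemma~\ref{lem:yoneda}(b) gives $\phi\in\B$ with $H_n(\phi)=E$ as a representation of $R_n$. For $v,v'\in E$ and $a\in A_N$, the screening identity gives
\[
\langle v,av'\rangle=\langle v,\widehat{S(a)}v'\rangle
\]
both in $L$ and in $H(\phi)$. The right side depends only on the $R_n$-module $E$. Since $E$ generates both representations, $av\mapsto av$ extends to a unitary intertwiner $L\to H(\phi)$.
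\end{proof}

\section{DHR theory of fusion spin chains with boundary}\label{sec:dhr}

\subsection{DHR bimodules and their realization}

A Hilbert $A$-bimodule is a right Hilbert $A$-module with a unital left action by adjointable operators. A \emph{basis} is a finite family $s_j$ such that $\xi=\sum_js_j\langle s_j|\xi\rangle$ for all $\xi$. A vector of a bimodule is \emph{localized in} an interval if it commutes with all operators supported outside that interval.

\begin{definition}
$\DHR(A)$ is the category of Hilbert $A$-bimodules having a basis localized in some $[0,n]$. The morphisms are adjointable bimodule maps, and the product is the relative tensor product $\boxtimes$.
\end{definition}

In \cite{MYL} the bimodules are also required to be semisimple. Theorem~\ref{thm:dhr} shows that this is automatic.

If $\xi,\eta$ are localized in $[0,n]$ and $b\in A_{>n}$, then $b\langle\xi|\eta\rangle=\langle b^\dagger\xi|\eta\rangle=\langle\xi|b\eta\rangle=\langle\xi|\eta\rangle b$. Lemma~\ref{lem:haag} therefore gives
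\begin{equation}\label{eq:ip}
\langle\xi|\eta\rangle\in A_n\qquad\text{for }\xi,\eta\text{ localized in }[0,n].
\end{equation}

For $(F,u)\in\E$ define
\[
X_n(F)=\M(y_n,F(y_n)),\qquad a\cdot\xi\cdot a'=F(a)\,\xi\,a',\qquad\langle\xi|\eta\rangle=\xi^\dagger\eta .
\]
Let $X(F)$ be the completed limit along $\xi\mapsto u_{y_n,x}(\xi\otimes1_x)$. A module natural transformation acts by postcomposition.

By naturality of $u$, the vectors of $X_n(F)$ are localized in $[0,n]$. If $y_n$ is a generator, Lemma~\ref{lem:yoneda}(a) gives $s_j\in X_n(F)$ with $\sum_js_js_j^\dagger=1$. This identity persists at all higher levels, so the $s_j$ form a basis and $X(F)\in\DHR(A)$. Expanding in this basis and using \eqref{eq:ip}, we find for such $n$ that
\begin{equation}\label{eq:Xn}
X_n(F)=\{\xi\in X(F):\xi\text{ is localized in }[0,n]\}.
\end{equation}

The functor $X$ is monoidal. We have $X(\mathrm{id})=A$, and the tensor structure is
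\begin{equation}\label{eq:tensor}
X(F)\boxtimes X(G)\to X(G\circ F),\qquad\xi\boxtimes\eta\mapsto G(\xi)\,\eta\qquad(\xi\in X_n(F),\ \eta\in X_n(G)).
\end{equation}
This map respects the inclusions and the two actions, and it is natural and associative. It is isometric because $\langle\xi\boxtimes\eta|\xi'\boxtimes\eta'\rangle=\eta^\dagger G(\xi^\dagger\xi')\eta'$. It is onto because $\zeta=\sum_jG(s_j)\bigl(G(s_j^\dagger)\zeta\bigr)$ for $\zeta\in X_n(G\circ F)$.

\subsection{Computation of the boundary DHR category}

\begin{proof}[Proof of Theorem~\ref{thm:dhr}]
Replacing $l$ by $lx^r$ and $x$ by $x^k$ only passes to a cofinal subsequence of the $y_n$. It does not change $A$, $\DHR(A)$ or $X$. So we may assume that $l$ and $x$ are generators.

\emph{Full faithfulness.} Let $T\colon X(F)\to X(G)$ be a bimodule map. By \eqref{eq:Xn} it maps $X_n(F)$ into $X_n(G)$. By right linearity it acts there as composition with
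\[
\tau_n=\sum_jT(s_j)s_j^\dagger\colon F(y_n)\to G(y_n),
\]
and left linearity says that $\tau_n$ intertwines the actions of $A_n$. So $\tau_n$ extends to a unique natural transformation $\theta^n\colon F\to G$. Since $T$ respects the inclusions, the identity
\[
\theta^{n+1}_{mc}\,u^F_{m,c}=u^G_{m,c}\,(\theta^n_m\otimes1_c)
\]
holds at $(m,c)=(y_n,x)$. By Lemma~\ref{lem:yoneda}(c) it holds for all $(m,c)$. Taking $c=\one$ shows that $\theta^n=\theta$ is independent of $n$. The identity then says that $\theta$ is a module natural transformation. We have $T=X(\theta)$, and $\theta$ is determined by $\tau_0$.

\emph{Essential surjectivity.} Let $L\in\DHR(A)$. After enlarging $l$, it has a basis $s_1,\dots,s_r$ localized at site $0$. Define a $*$-homomorphism
\[
\pi\colon A\to M_r(A),\qquad\pi(a)=\bigl(\langle s_i|as_j\rangle\bigr)_{ij}.
\]
Taking coordinates identifies $L$ with $\pi(1)A^r$, with left action $\pi$. For $b\in A_{>0}$ we have $\pi(b)=\pi(1)b$. By \eqref{eq:ip}, $\pi(A_n)\subset M_r(A_n)=\End(y_n^{\oplus r})$. Let $w\in\M$ be the range of the projection $\pi(1)\in\End(l^{\oplus r})$. Then
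\[
L=\varinjlim\M(y_n,wx^n),
\]
and the left action is given by unital $*$-homomorphisms $\pi_n\colon\End(y_n)\to\End(wx^n)$ satisfying
\begin{equation}\label{eq:pi}
\pi_{n+k}(a\otimes b)=\pi_n(a)\otimes b\qquad(a\in\End(y_n),\ b\in\End(x^k)).
\end{equation}

By Lemma~\ref{lem:yoneda}(b), $\pi_n$ extends to a dagger functor $F_n\colon\M\to\M$ with $F_n(y_n)=wx^n$. By \eqref{eq:pi} and Lemma~\ref{lem:yoneda}(c), for $k\geq1$ there are natural unitaries
\[
u^{n,k}_{m,c}\colon F_n(m)c\to F_{n+k}(mc),\qquad u^{n,k}_{y_n,x^k}=1 .
\]
They satisfy
\begin{equation}\label{eq:cocycle}
u^{n+1,1}_{mc,d}\,(u^{n,1}_{m,c}\otimes1_d)=u^{n,2}_{m,cd},
\end{equation}
because both sides are the identity at $(m,c,d)=(y_n,x,x)$.

Use the natural unitaries $u^{n,1}_{-,\one}\colon F_n\to F_{n+1}$ to identify every $F_n$ with $F:=F_0$. After this identification $u^{n,1}_{m,\one}=1$. Setting $d=\one$ in \eqref{eq:cocycle} gives $u^{n,1}=u^{n,2}$, and setting $c=\one$ gives $u^{n+1,1}=u^{n,2}$. So these are all one natural unitary $u$, and \eqref{eq:cocycle} says that $(F,u)$ is a module functor.

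The identifications $g_n\colon wx^n=F_n(y_n)\to F(y_n)$ are unitaries with $g_n\pi_n(a)=F(a)g_n$ and $g_{n+1}=u_{y_n,x}(g_n\otimes1_x)$. Composition with them is a unitary isomorphism $L\cong X(F)$.
\end{proof}

\section{Bulk-boundary correspondence}\label{sec:main}

\subsection{Action on boundary conditions}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
Identify $F(y_n)Q$ with $F(y_nQ)$ through $u$, and define
\[
X(F)\boxtimes H(\phi)\to H(\phi\circ F),\qquad\xi\boxtimes h\mapsto\phi(\xi\otimes1_Q)h\qquad(\xi\in X_n(F),\ h\in H_n(\phi)).
\]
By naturality of $u$, this respects the inclusions and the left action. It is natural in $F$ and $\phi$. It is isometric because $\langle\xi\boxtimes h,\xi'\boxtimes h'\rangle=\langle h,\phi(\xi^\dagger\xi'\otimes1_Q)h'\rangle$. It is onto because $\sum_j\phi(s_j\otimes1_Q)\phi(s_j^\dagger\otimes1_Q)=1$.

For $F=\mathrm{id}$ the map is the action of $A$. The two resulting maps $X(F)\boxtimes X(G)\boxtimes H(\phi)\to H(\phi\circ G\circ F)$ both send $\xi\boxtimes\eta\boxtimes h$ to $\phi(G(\xi)\eta\otimes1_Q)h$. Thus $H$ is a module functor over $X$.
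\end{proof}

\subsection{The bulk}

The category $\DHR(A^\bulk)$ consists of the bimodules having a basis localized in every sufficiently long interval. Its braiding is the bimodule map with $s\boxtimes t\mapsto t\boxtimes s$, where $s$ and $t$ run over bases and the first basis is localized far to the left of the second. It does not depend on these choices \cite[Theorem 3.13]{Jones}; we take the orientation from \cite[Section 2.1]{HJJY}. The weak Haag duality assumed there is Lemma~\ref{lem:haag} for the folded chain, together with its translates.

The category $\Z$ acts on $\QCQ$ by $z\odot Y=zY$, where $Q$ acts on the left through $e_{z,Q}^{-1}$. For a right $Q$-module $K$ there is a natural isomorphism
\begin{equation}\label{eq:slide}
F_z(K)\otimes_QY\cong K\otimes_Q(z\odot Y).
\end{equation}
Indeed, both sides are quotients of $KzY$, and $e_{z,Q}$ carries one set of balancing relations to the other. Since \eqref{eq:slide} is induced by the identity of $KzY$, it is compatible with tensor products in $\Z$.

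\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
Apply Theorem~\ref{thm:dhr} to the folded chain \eqref{eq:fold}. It shows that $z\mapsto X(F_z)$ is a monoidal equivalence from $\Z$ onto the bimodules with a basis localized in some $[-n,n]$. These include all of $\DHR(A^\bulk)$.

Conversely, let $I$ be an interval such that $x^I$ is a generator. Write $[-n,n]$ as a union of consecutive intervals $I',I,I''$. For $s\colon x^I\to x^Iz$ put
\[
\tilde s=(1\otimes e_{z,x^{I''}})(1_{x^{I'}}\otimes s\otimes1_{x^{I''}})\in X_n(F_z).
\]
As a vector of $X(F_z)$ it does not depend on $n$, and it is localized in $I$ by naturality of $e$. If $\sum_js_js_j^\dagger=1$, then the $\tilde s_j$ form a basis. So $X(F_z)\in\DHR(A^\bulk)$.

Now let $t\colon x^J\to x^Jz'$ with $J$ to the right of $I$. Sliding $t$ past the strand $z$, by naturality and multiplicativity of $e_{z,-}$, gives
\[
(\tilde t\otimes1_z)\,\tilde s=(1\otimes e_{z,z'})(\tilde s\otimes1_{z'})\,\tilde t .
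\]
By \eqref{eq:tensor}, this says that $e_{z,z'}$ sends $\tilde s\boxtimes\tilde t$ to $\tilde t\boxtimes\tilde s$. So the equivalence $\Z\simeq\DHR(A^\bulk)$ is braided.

Next apply Theorems~\ref{thm:bc} and~\ref{thm:action} to the folded chain. By Lemma~\ref{lem:local} they give $\TopDef\simeq\Fun(\QCQ,\mathrm{Vec})$, with $z$ acting by precomposition with $F_z$. Since $\QCQ$ is rigid and semisimple,
\begin{equation}\label{eq:dual}
Y\longmapsto\phi_Y=\Hom_{Q\text{-}Q}(Q,-\otimes_QY)
\end{equation}
is an equivalence $\QCQ\to\Fun(\QCQ,\mathrm{Vec})$. By \eqref{eq:slide} we have $\phi_Y\circ F_z\cong\phi_{z\odot Y}$, compatibly with tensor products in $\Z$. So it is an equivalence of $\Z$-modules.
\end{proof}

\subsection{The enriched center}

The category $\QCQ$ is a monoidal $\Z$-module (see Appendix~\ref{app}). Its interchanger
\begin{equation}\label{eq:inter}
(zz')\odot(Y\otimes_QY')\to(z\odot Y)\otimes_Q(z'\odot Y')
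\end{equation}
is induced by $e_{z',Y}$. This is the structure that is transported to $\TopDef$, so Theorem~\ref{thm:bulk} gives
\begin{equation}\label{eq:rhs}
{}^{\DHR(A^\bulk)}\TopDef\simeq{}^{\Z}(\QCQ).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:bc}--\ref{thm:action} and the formula \eqref{eq:center} for the enriched center,
\[
Z_0\bigl({}^{\DHR(A)}\BCond\bigr)\simeq Z_0({}^\E\B)\simeq{}^{Z_1(\E)}\Fun_\E(\B,\B).
\]
In view of \eqref{eq:rhs}, it remains to identify the monoidal $Z_1(\E)$-module $\Fun_\E(\B,\B)$ with the monoidal $\Z$-module $\QCQ$. Unitary structures play no further role.

\emph{The braided categories.} By (F4), $z\mapsto F_z$ is a monoidal equivalence $\Z\to Z_1(\E)$. It is braided, because the braiding $F_z\cdot F_{z'}\to F_{z'}\cdot F_z$ is $u^{F_z}_{m,z'}=1_m\otimes e_{z,z'}$.

\emph{The monoidal categories.} For $Y\in\QCQ$ put $\Gamma_Y(\phi)=\phi(-\otimes_QY)$. The maps $G(K)\otimes_QY\to G(K\otimes_QY)$ induced by $u^G_{K,Y}$ make $\Gamma_Y$ an $\E$-module endofunctor of $\B$, and $\Gamma_Y\Gamma_{Y'}\cong\Gamma_{Y\otimes_QY'}$. Precomposition is an equivalence from endofunctors of $\M_Q$ to endofunctors of $\B$, since both are matrices of vector spaces indexed by the simple objects of $\M_Q$. It reverses composition, and so it matches module structures on the two sides. By (F3), $\Gamma\colon\QCQ\to\Fun_\E(\B,\B)$ is therefore a monoidal equivalence.

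\emph{The actions.} By \eqref{eq:slide},
\[
(F_z\odot\Gamma_Y)(\phi)=\phi\bigl(F_z(-)\otimes_QY\bigr)\cong\Gamma_{z\odot Y}(\phi),
\]
compatibly with tensor products in $\Z$. This is an isomorphism of $\E$-module functors: at $G\in\E$, the module structures on the two sides are induced by $u^G_{Kz,Y}(u^G_{K,z}\otimes1_Y)$ and by $u^G_{K,zY}$, which are equal. Finally, the interchanger
\[
(F_z\cdot F_{z'})\odot(\Gamma_Y\Gamma_{Y'})\to(F_z\odot\Gamma_Y)(F_{z'}\odot\Gamma_{Y'})
\]
is the module structure of $\Gamma_Y$ at $F_{z'}$. It is induced by $u^{F_{z'}}_{Kz,Y}=1\otimes e_{z',Y}$, so it agrees with \eqref{eq:inter}.

The two monoidal modules are thus equivalent, and so are the enriched monoidal categories they define.
\end{proof}

\appendix

\section{Enriched categories and orientation conventions}\label{app}

Let $\mathcal A$ be a fusion category and $\mathcal L$ a finite semisimple left $\mathcal A$-module. The \emph{canonical construction} ${}^{\mathcal A}\mathcal L$ is the enriched category with the objects of $\mathcal L$ and the internal homs as hom-objects. Equivalent modules give equivalent enriched categories.

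If $\mathcal A$ is braided, a \emph{monoidal $\mathcal A$-module} is a monoidal category $\mathcal L$ with an $\mathcal A$-action and coherent interchangers
\[
(aa')\odot(YY')\to(a\odot Y)(a'\odot Y').
\]
Here $\otimes\colon\mathcal A\times\mathcal A\to\mathcal A$ is made monoidal by $1\otimes c_{a_2,a_1'}\otimes1\colon a_1a_2a_1'a_2'\to a_1a_1'a_2a_2'$, as in \cite[Appendix A]{MYL}. These data correspond to enriched monoidal structures on ${}^{\mathcal A}\mathcal L$ \cite[Proposition 4.17]{KYZZ}, where the module is said to be over $\overline{\mathcal A}$. Equivalent monoidal modules give equivalent enriched monoidal categories.

The objects of $Z_1(\mathcal A)$ are pairs $(z,\beta)$ with $\beta_a\colon az\to za$, and the braiding $c_{z',z}$ is $\beta_{z'}$. For any fusion category $\mathcal A$ and finite semisimple left module $\mathcal L$, the enriched center is given by \cite[Corollary 4.41]{KYZZ}:
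\begin{equation}\label{eq:center}
Z_0({}^{\mathcal A}\mathcal L)\simeq{}^{Z_1(\mathcal A)}\Fun_{\mathcal A}(\mathcal L,\mathcal L).
\end{equation}
The product of module functors is composition. The action is $(z\odot\Gamma)(-)=z\odot\Gamma(-)$, which is a module functor through $\beta$ and the module structure of $\Gamma$. The interchanger $z\odot z'\odot\Gamma\Gamma'(-)\to z\odot\Gamma(z'\odot\Gamma'(-))$ is the module structure of $\Gamma$ at $z'$.

With these conventions, $\Z$ is $Z_1(\C)$ with the reversed braiding, that is, $Z_1(\C^\rev)$. In \cite{MYL} the category of defects is written as $(\QCQ)^{\rev,\op}$, the object $Y$ corresponding to the functor $\Hom(Y,-)$. The functor $\phi_Y$ in \eqref{eq:dual} is represented by the dual of $Y$, and taking duals is a monoidal equivalence $\QCQ\simeq(\QCQ)^{\rev,\op}$. The fusion of defects used here therefore agrees with theirs.

\begin{thebibliography}{99}\small

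\bibitem{CHJ} Q.~Chen, R.~Hern\'andez Palomares and C.~Jones, \emph{K-theoretic classification of inductive limit actions of fusion categories on AF-algebras}, Comm. Math. Phys. 405 (2024), arXiv:2207.11854.

\bibitem{CHJP} Q.~Chen, R.~Hern\'andez Palomares, C.~Jones and D.~Penneys, \emph{Q-system completion for $C^*$ 2-categories}, J. Funct. Anal. 283 (2022), 109524.

\bibitem{DGGJ} P.~Das, M.~Ghosh, S.~Ghosh and C.~Jones, \emph{Unitary connections on Bratteli diagrams}, arXiv:2211.03822.

\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor Categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem{FNW} M.~Fannes, B.~Nachtergaele and R.~F.~Werner, \emph{Finitely correlated states on quantum spin chains}, Comm. Math. Phys. 144 (1992), 443--490.

\bibitem{Gal} C.~Galindo, \emph{On braided and ribbon unitary fusion categories}, Canad. Math. Bull. 57 (2014), 506--510.

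\bibitem{GY} L.~Giorgetti and W.~Yuan, \emph{Realization of rigid $C^*$-bicategories as bimodules over type $\mathrm{II}_1$ von Neumann algebras}, Adv. Math. 415 (2023), 108886.

\bibitem{HJJY} L.~Hataishi, D.~Jaklitsch, C.~Jones and M.~Yamashita, \emph{On the structure of DHR bimodules of abstract spin chains}, arXiv:2504.06094.

\bibitem{Jones} C.~Jones, \emph{DHR bimodules of quasi-local algebras and symmetric quantum cellular automata}, Quantum Topol. 15 (2024), 633--686.

\bibitem{JNP} C.~Jones, P.~Naaijkens and D.~Penneys, \emph{Holography for bulk-boundary local topological order}, arXiv:2506.19969.

\bibitem{KWZ17} L.~Kong, X.-G.~Wen and H.~Zheng, \emph{Boundary-bulk relation in topological orders}, Nucl. Phys. B 922 (2017), 62--76.

\bibitem{KWZ22} L.~Kong, X.-G.~Wen and H.~Zheng, \emph{One dimensional gapped quantum phases and enriched fusion categories}, JHEP 03 (2022), 022.

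\bibitem{KYZZ} L.~Kong, W.~Yuan, Z.-H.~Zhang and H.~Zheng, \emph{Enriched monoidal categories I: Centers}, Quantum Topol. 16, 343--417, arXiv:2104.03121.

\bibitem{LZ} T.~Lan and J.-R.~Zhou, \emph{Quantum current and holographic categorical symmetry}, SciPost Phys. 16 (2024), 053.

\bibitem{MYL} Y.~Ma, G.~Yue and T.~Lan, \emph{Bulk-boundary correspondence of (1+1)D symmetric gapped phases}, arXiv:2606.19137.

\bibitem{MYLG} C.~Meng, X.~Yang, T.~Lan and Z.~Gu, \emph{Non-invertible SPTs: an on-site realization of (1+1)d anomaly-free fusion category symmetry}, arXiv:2412.20546.

\bibitem{NY} S.~Neshveyev and M.~Yamashita, \emph{Categorically Morita equivalent compact quantum groups}, Doc. Math. 23 (2018), 2165--2216.

\bibitem{NS} F.~Nill and K.~Szlach\'anyi, \emph{Quantum chains of Hopf algebras with quantum double cosymmetry}, Comm. Math. Phys. 187 (1997), 159--200.

\bibitem{Sch} P.~Schauenburg, \emph{The monoidal center construction and bimodules}, J. Pure Appl. Algebra 158 (2001), 325--346.

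\bibitem{XZ} R.~Xu and Z.-H.~Zhang, \emph{Categorical descriptions of one-dimensional gapped phases with Abelian onsite symmetries}, Phys. Rev. B 110 (2024), 155106.

\end{thebibliography}

\end{document}
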